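# A short proof of the optimal distributional estimates for the multiple Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev, Tulenov and Zanin proved that the decreasing rearrangement of the $d$-fold Hilbert transform is controlled by the $d$-th power of the Calderón operator, and that this bound is optimal. We give a short, complete proof. Optimality, which was the difficult part, follows from a one-line volume computation and monotone convergence, with constant $(2\pi)^{-d}$. As a separate complement, we show that their sequence of test functions can be replaced by a single function.

## 1. Introduction

For a measurable function $f:\mathbb R^d\to\mathbb R$, let
$$f^*(t)=\inf\{\lambda\ge0:\ |\{|f|>\lambda\}|\le t\},\qquad t>0,$$
be its decreasing rearrangement. It is nonincreasing and right-continuous. Let
$$Hu(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{u(y)}{x-y}\,dy,$$
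and let $H_j$ denote $H$ acting in the $j$-th variable. As in [9], the multiple Hilbert transform is $H^{\otimes d}=H_1\cdots H_d$. For $h\ge0$ on $\mathbb R_+=(0,\infty)$, the Calderón operator is
$$Sh(t)=\frac1t\int_0^th(s)\,ds+\int_t^\infty h(s)\,\frac{ds}{s}=\int_0^\infty h(tz)\,\frac{dz}{\max(1,z)}. \tag{1}$$
We write $S^d$ for its $d$-fold composition, and $\kappa$ for the weak type $(1,1)$ constant of $H$.

The following is the main theorem of [9], with explicit constants.

**Theorem 1.** *Let $d\ge1$, and let $f:\mathbb R^d\to\mathbb R$ be measurable with $S^df^*$ finite.*

*(i) $H^{\otimes d}f$ exists almost everywhere, and for every $t>0$,*
$$(H^{\otimes d}f)^*(t)\le(2\kappa+4)^d\,S^df^*(t).$$

*(ii) There are measurable functions $f_N:\mathbb R^d\to[0,\infty)$, $N\in\mathbb N$, such that $f_N^*=f^*\chi_{(0,N^d)}$ and, for every $t>0$,*
$$\liminf_{N\to\infty}\,(H^{\otimes d}f_N)^*(t)\ge(2\pi)^{-d}\,S^df^*(t).$$

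The hypothesis covers every $f$ with $f^*\in\operatorname{dom}(S^d)$ in the sense of [9]; see Section 5.

### Previous results

The case $d=1$ is classical. It goes back to work of O'Neil and Weiss [7], Calderón [3] and Boyd [2]; see [1, Theorem III.4.8 and Proposition III.4.10]. For $d=2$, Fefferman [6] proved a local $L\log L\to L^{1,\infty}$ estimate, even for the maximal transform. For general $d$, Theorem 1 is due to Sukochev, Tulenov and Zanin [9], and theirs is the only proof I know of.

They obtain (i) by iterating a general theorem about operators on noncommutative $L^p$ spaces [8, Theorem 14]. Their proof of (ii) takes more than twenty lemmas. It uses functions of the product $x_1\cdots x_d$, cut off to the cube $(0,N)^d$, and treats the two summands of $S$ separately. It requires asymptotics for the inverse of a nonlinear volume function, an inclusion–exclusion argument with estimates of boundary terms, and a combinatorial expansion of $S^d$. The resulting constant is smaller than $1/(d-1)!$.

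### What is new

The main contribution is the proof of (ii) in Section 3. We keep two ideas from [9]: we test on functions of $x_1\cdots x_d$, and we evaluate the transform on the negative orthant. The change is in the cutoff. We restrict $d-1$ variables to a box that is long on the logarithmic scale, and leave the last variable free. The volume function is then linear, and $S^d$ appears directly, so none of the steps just listed is needed. The use of a large, almost invariant box is the Følner-set device familiar from transference [4, 5].

For (i) we iterate a one-variable estimate, as in [9]. We prove that estimate by a short duality argument instead of quoting [8].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves an additional result: one function equimeasurable with $f$ gives the lower bound for all $t$, with no passage to a limit.

### Tools

We use the following textbook facts [1, Chapter II and §III.4].

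**(H)** For $u$ in $L^1(\mathbb R)$ or $L^2(\mathbb R)$, the principal value $Hu$ exists a.e. The operator $H$ is a skew-adjoint isometry of $L^2(\mathbb R)$. It satisfies Kolmogorov's inequality $|\{|Hu|>\lambda\}|\le\kappa\|u\|_1/\lambda$.

**(R)** Rearrangements satisfy $(F+G)^*(t)\le F^*(t/2)+G^*(t/2)$, and
$$\int|FG|\le\int_0^\infty F^*G^*,\qquad \sup_{|E|=t}\int_E|F|=\int_0^tF^*.$$
If $F_n\to F$ a.e., then $F^*\le\liminf F_n^*$.

When $d=1$, a product of $d-1$ intervals is understood as a single point of measure one.

## 2. The upper estimate

**Lemma.** *If $Sf^*$ is finite, then $H_jf$ exists a.e. and $(H_jf)^*\le(2\kappa+4)Sf^*$.*

*Proof.* Put $T=H_j$. By Fubini's theorem, (H) holds for $T$ on $\mathbb R^d$. In particular,
$$(Tw)^*(s)\le\frac{\kappa\|w\|_1}{s},\qquad (Tw)^*(s)\le\frac{\|w\|_2}{\sqrt s}. \tag{2}$$

Suppose first that $f$ has bounded support. Fix $t>0$ and write $f=u+v$, where $u=f\chi_{\{|f|>f^*(t)\}}$. Then $\|u\|_1\le\int_0^tf^*$, so
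$$(Tu)^*(t/2)\le\frac{2\kappa}{t}\int_0^tf^*. \tag{3}$$
Also $v\in L^2$ and $v^*\le\min(f^*,f^*(t))$. Given a set $E$ of measure $t$, put $w=\chi_E\operatorname{sgn}(Tv)$. Skew-adjointness, (R) and (2) give
$$\int_E|Tv|=-\int v\,Tw\le\int_0^\infty v^*\,(Tw)^*\le f^*(t)\int_0^t\sqrt{t/s}\;ds+\kappa t\int_t^\infty f^*(s)\frac{ds}s .$$
The supremum of the left side over $E$ is $\int_0^t(Tv)^*\ge\frac t2(Tv)^*(t/2)$. Hence
$$(Tv)^*(t/2)\le4f^*(t)+2\kappa\int_t^\infty f^*(s)\frac{ds}s. \tag{4}$$
Adding (3) and (4), and using $f^*\le Sf^*$, gives the estimate.

For general $f$, let $f_n=f\chi_{[-n,n]^d}\in L^1$. Let $Q$ be any unit cube in the variables other than $x_j$. The function $\chi_Q/(1+|x_j|)$ has rearrangement $2/(2+s)$, so its integral against $|f|$ is at most $2Sf^*(1)<\infty$. Thus $f/(1+|x_j|)$ is integrable on almost every line parallel to the $j$-th axis. At each point of such a line, $T(f-f_n)$ is an absolutely convergent integral for large $n$, and it tends to $0$. Therefore $Tf$ exists and equals $\lim Tf_n$ a.e. Since $f_n^*\le f^*$, the last part of (R) finishes the proof. ∎

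**Proof of Theorem 1(i).** Since $f^*\le Sf^*$ and $S$ preserves order, we have $S^kf^*\le S^df^*<\infty$ for $k\le d$. So the lemma can be applied successively to $H_d,H_{d-1},\dots,H_1$. ∎

## 3. The lower estimate

For $x,z\in\mathbb R_+^d$, write
$$xz=(x_1z_1,\dots,x_dz_d),\qquad p(x)=x_1\cdots x_d,\qquad d\nu(z)=\prod_{j=1}^d\frac{dz_j}{\max(1,z_j)}.$$
Iterating (1) gives
$$S^dh(t)=\int_{\mathbb R_+^d}h\big(t\,p(z)\big)\,d\nu(z). \tag{5}$$

Suppose that $g\ge0$ vanishes outside $\mathbb R_+^d$ and that $S^dg^*$ is finite. On the negative orthant, the integrals defining $H^{\otimes d}g$ have no singularity and their integrands have constant sign. Tonelli's theorem and the substitution $y=xz$ give, for a.e. $x\in\mathbb R_+^d$,
$$|H^{\otimes d}g(-x)|=\pi^{-d}\int_{\mathbb R_+^d}g(xz)\prod_{j=1}^d\frac{dz_j}{1+z_j}\ \ge\ (2\pi)^{-d}\int_{\mathbb R_+^d}g(xz)\,d\nu(z). \tag{6}$$

For $g=h\circ p$, the last integral is exactly $S^dh(p(x))$. It remains to cut off $h\circ p$ so that it has the required distribution. For $L>0$, let
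$$B_L=(e^{-L/2},e^{L/2})^{d-1}\times(0,\infty).$$
Integrating first in $x_d$, we get
$$|\{x\in B_L:\ p(x)<a\}|=a\Big(\int_{e^{-L/2}}^{e^{L/2}}\frac{ds}s\Big)^{d-1}=aL^{d-1}. \tag{7}$$

**Proof of Theorem 1(ii).** Put $h_N=f^*\chi_{(0,N^d)}$, and define
$$f_N(x)=h_N\big(N^{2(d-1)}p(x)\big)\quad\text{for }x\in B_{N^2},\qquad f_N=0\quad\text{elsewhere}.$$
By (7), the map $x\mapsto N^{2(d-1)}p(x)$ from $B_{N^2}$ to $\mathbb R_+$ preserves measure. Hence $f_N^*=h_N$.

Fix $\tau>t>0$. For $N\ge2$, let
$$E_N=\{x\in B_{N^2-N}:\ N^{2(d-1)}p(x)<\tau\}.$$
By (7), $|E_N|=(1-1/N)^{d-1}\tau$, which exceeds $t$ for large $N$.

If $x\in E_N$ and $z\in B_N$, then $xz\in B_{N^2}$. Since $h_N$ is nonincreasing, it follows that $f_N(xz)\ge h_N(\tau p(z))$. Applying (6) on $E_N$, we obtain for large $N$
$$(H^{\otimes d}f_N)^*(t)\ge(2\pi)^{-d}\int_{B_N}h_N\big(\tau p(z)\big)\,d\nu(z).$$
As $N\to\infty$, we have $B_N\uparrow\mathbb R_+^d$ and $h_N\uparrow f^*$. By monotone convergence and (5),
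$$\liminf_{N\to\infty}\,(H^{\otimes d}f_N)^*(t)\ge(2\pi)^{-d}S^df^*(\tau).$$
Finally let $\tau\downarrow t$. Since $f^*$ is right-continuous, monotone convergence in (5) gives $S^df^*(\tau)\uparrow S^df^*(t)$. ∎

This completes the proof of Theorem 1.

## 4. Complement: a single test function

In dimension one, a single function equimeasurable with $f$ gives the lower bound. The same is true in every dimension, with a smaller constant.

**Theorem 2.** *Let $f$ be as in Theorem 1. Put $g(y)=f^*(\max_jy_j^d)$ on $\mathbb R_+^d$ and $g=0$ elsewhere. Then $g^*=f^*$, and*
$$(H^{\otimes d}g)^*(t)\ge\frac{1}{d\,(4\pi e)^d}\,S^df^*(t)\qquad\text{for every }t>0.$$

*Proof.* Write $h=f^*$. The cube $\{y\in\mathbb R_+^d:\max_jy_j^d<a\}$ has measure $a$, so $g^*=h$. Both $H^{\otimes d}$ and $S^d$ commute with dilations. Replacing $h$ by $h(t\,\cdot)$, we may therefore assume $t=1$. For $x=(x',x_d)\in\mathbb R_+^d$, set
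$$G(x)=\int_{\mathbb R_+^d}g(y)\prod_{j=1}^d\frac{dy_j}{\max(x_j,y_j)}.$$
By (6), $(H^{\otimes d}g)^*\ge(2\pi)^{-d}G^*$. We compare $G^*(1)$ with $S^dh(1)$ through the two quantities
$$A=\int_{(0,1)^{d-1}}G(x',1)\,dx',\qquad I=\int_{\mathbb R}h(e^u)\min(1,e^u)\Big(2+\frac{|u|}d\Big)^{d-1}du.$$

*Step 1: $G^*(1)\ge A/2$.* Since $\max(x_d,y_d)\le(1+x_d)\max(1,y_d)$, we have $G(x',x_d)\ge G(x',1)/(1+x_d)$. Thus, for $0<\lambda<A/2$,
$$|\{G>\lambda\}|\ge\int_{(0,1)^{d-1}}\Big(\frac{G(x',1)}\lambda-1\Big)dx'=\frac A\lambda-1>1.$$

*Step 2: $A\ge I/d$.* Direct integration gives
$$\int_0^r\!\!\int_0^1\frac{dx\,dy}{\max(x,y)}=\min(1,r)\,(2+|\log r|).$$
In the integral defining $A$, keep only those $y$ whose largest coordinate is $y_d=r$. Then
$$A\ge\int_0^\infty h(r^d)\,\min(1,r)^{d}\,(2+|\log r|)^{d-1}\,\frac{dr}r=\frac Id,$$
where we substituted $r^d=e^u$.

*Step 3: $S^dh(1)\le2^{d-1}e^dI$.* In (5), substitute $z_j=e^{u_j}$. Put
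$$u=\sum_{j=1}^d u_j,\qquad \sigma=\sum_{j=1}^d|u_j|,\qquad \delta=(2+|u|/d)^{-1}.$$
We have $\sigma\ge|u|$, $\delta\le\frac12$ and $\delta|u|\le d$. So the density of $\nu$ in the new variables satisfies
$$\prod_{j=1}^d\min(1,e^{u_j})=\min(1,e^u)\,e^{-(\sigma-|u|)/2}\le\min(1,e^u)\,e^{-\delta(\sigma-|u|)}\le e^d\min(1,e^u)\prod_{j<d}e^{-\delta|u_j|}.$$
For fixed $u$, the last product has integral $(2/\delta)^{d-1}$ over $u_1,\dots,u_{d-1}$. Multiplying by $h(e^u)$ and integrating in $u$ proves Step 3.

The three steps give $S^dh(1)\le d(2e)^dG^*(1)$, and the theorem follows. ∎

## 5. Two remarks on conventions

**The domain.** In [9], $\operatorname{dom}(S^d)$ is the Lorentz space defined by $\int_0^\infty f^*\varphi_d'<\infty$, where
$$\varphi_d'(s)=1+\frac{\log^d(1/s)}{d!}\quad(s<1),\qquad \varphi_d'(s)=\frac1s\sum_{k=0}^{d-1}\frac{\log^ks}{k!}\quad(s>1).$$
This weight dominates a positive multiple of $(2+|\log s|/d)^{d-1}/\max(1,s)$. Step 3 above, which is valid for any $h\ge0$, therefore confirms that $S^df^*(1)<\infty$ on this space. Finiteness at every $t$ follows from $Sh(t)\le\max(1,1/t)\,Sh(1)$.

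**Simultaneous truncation.** One may instead read $H^{\otimes d}f$ as an a.e. limit of integrals truncated in all variables at once. Whenever that limit exists, the same estimates hold for it, with a different constant in (i). Indeed, the truncated Hilbert transforms $H^\varepsilon$ are skew-adjoint, and they are $L^2$-bounded and of weak type $(1,1)$ uniformly in $\varepsilon$ [1, §III.4]. So Section 2 applies uniformly to $H_1^{\varepsilon_1}\cdots H_d^{\varepsilon_d}$, and (R) passes the bound to the limit. Formula (6) involves no singularity and is unchanged.

## References

1. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
2. D. W. Boyd, The Hilbert transform on rearrangement-invariant spaces, *Canad. J. Math.* 19 (1967), 599–616.
3. A. P. Calderón, Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz, *Studia Math.* 26 (1966), 273–299.
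4. A. P. Calderón, Ergodic theory and translation-invariant operators, *Proc. Nat. Acad. Sci. USA* 59 (1968), 349–353.
5. R. R. Coifman and G. Weiss, *Transference Methods in Analysis*, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.
6. C. Fefferman, Estimates for double Hilbert transforms, *Studia Math.* 44 (1972), 1–15.
7. R. O'Neil and G. Weiss, The Hilbert transform and rearrangement of functions, *Studia Math.* 23 (1963), 189–198.
8. F. Sukochev, K. Tulenov and D. Zanin, The optimal range of the Calderón operator and its applications, *J. Funct. Anal.* 277 (2019), 3513–3559; corrigendum, arXiv:2004.13311.
9. F. Sukochev, K. Tulenov and D. Zanin, Optimal distributional estimates of the multiple Hilbert transform, arXiv:2606.02910 (2026).
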